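\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bigast}{\mathop{\mbox{\Large$\ast$}}}
\newcommand{\bigcir}{\mathop{\bigcirc}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\gen}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Golovin's problem on products of groups via factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct regular associative operations on the class of all groups which are functorial for monomorphisms of the factors but not for epimorphisms. This answers Problem 2.9 of the Kourovka Notebook, due to Golovin. The operations arise by factoring the map from the free product to the direct product in a category of groups with a marked normal subgroup. The one deep result that we quote is Ivanov's solution of Mal'cev's problem on hereditary operations.
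\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The free product and the direct product are the two classical ways of assembling a family of groups. Kurosh \cite{Kurosh} asked whether there are others with the same formal properties. Golovin \cite{Golovin} found the first examples, the nilpotent products, and Moran \cite{Moran} generalised them to the verbal products. All of these are associative, and all are \emph{regular}, meaning that they sit in a factorisation
\[
\bigast_{i} G_i \twoheadrightarrow \bigcir_{i} G_i \twoheadrightarrow \bigoplus_{i} G_i
\]
of the canonical map from the free product to the restricted direct product. Further postulates for such operations, and the implications between them, were studied in \cite{Shchepin,GB}. In the second issue of the Kourovka Notebook, Golovin asked whether there is a regular associative operation for which monomorphisms of the factors always glue to a homomorphism of the products, while epimorphisms do not. This is Problem 2.9, and the 2026 edition \cite{Kourovka} lists it as unsolved. We show that the answer is yes.

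The difficulty is that every homomorphism $A\to B$ is a monomorphism into $A\times B$ followed by a projection. So an operation of the required kind has to keep certain graphs of homomorphisms from embedding in its products, however much the factors are enlarged. In particular it cannot become the direct product on large groups, as nilpotent products do. Operations which avoid this collapse came out of work on Mal'cev's problem, which asks for an associative operation, neither free nor direct, that is inherited by subgroups of the factors. Adian's periodic products \cite{Adian} are of this kind but are not regular; see also \cite{Olshanskii}. Regular examples are given by the strictly verbal products of Ivanov \cite{Ivanov}. These are the closest precedent for our construction, but they glue all homomorphisms.

Our method is taken from Bourke and Gurski \cite{BG}. They obtain the Gray tensor product of 2-categories, with its associativity, by factoring the map from the funny tensor product to the cartesian product through an orthogonal factorisation system. Anything built in this way is functorial for all morphisms, which is just what we must avoid. We therefore factor in a different category, whose objects are groups with a marked normal subgroup. We then mark every group in a way that monomorphisms respect and epimorphisms do not. Associativity reduces to one statement, that the marking of a product is the product of the markings.

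There are three sections. The first constructs the product of marked groups, and needs nothing beyond the basic facts on factorisation systems and free products. The second recalls Ivanov's theorem and draws two consequences from its statement, so that no small cancellation arguments appear in this paper. The third defines the marking and proves the main result, Theorem~\ref{thm:main}.

\section{Marked groups and factorisation systems}

In this section we start from
\begin{itemize}
\item the free product and the direct product of marked groups,
\item the comparison map between them and
\item a set $R$ of words in two variables,
\end{itemize}
and produce an associative product lying between the two. A few definitions are needed before we can state the result.

\begin{nota}
Let $F_2$ be the free group on $x,y$. We fix a normal subgroup $R$ of $F_2$ with $1\neq R\subseteq [F_2,F_2]$. A particular $R$ will be chosen in Section~\ref{sec:two}.
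\end{nota}

\begin{Defi}
A pair $(a,b)$ of elements of a group is \emph{bound} if $r(a,b)=1$ for all $r\in R$.
\end{Defi}

Homomorphisms send bound pairs to bound pairs, and a pair in a restricted direct product is bound just when each of its coordinate pairs is. Commuting pairs are bound. A basis of a free subgroup of rank two is not.

\begin{Defi}
A \emph{marked group} $(G,K)$ is a group $G$ with a normal subgroup $K$. A \emph{morphism} $f:(G,K)\to (H,L)$ is a homomorphism with $f(K)\subseteq L$. For such an $f$ we put
\[
N_f=\big\langle\, r(a,b) : r\in R,\ a,b\in K,\ (fa,fb)\text{ is bound}\,\big\rangle .
\]
\end{Defi}

The generating set is closed under conjugation, so $N_f$ is normal in $G$. It is contained in $K\cap\ker f$.

\begin{nota}
The coproduct $\bigast_i (G_i,K_i)$ of a family of marked groups is the free product $\bigast_i G_i$, marked by the normal closure of the $K_i$. We write $\bigoplus_i(G_i,K_i)$ for $(\bigoplus_i G_i,\bigoplus_i K_i)$ and
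\[
c:\bigast_i (G_i,K_i)\longrightarrow \bigoplus_i (G_i,K_i)
\]
for the canonical morphism. Its kernel is the \emph{cartesian subgroup}, which is free by the Kurosh subgroup theorem. We define $\bigotimes_i (G_i,K_i)$ to be the quotient of the coproduct by $N_c$, marked by the image of the marked subgroup. Thus $c$ factors as
\begin{equation}\label{eq:pq}
\bigast_i (G_i,K_i)\stackrel{p}{\longrightarrow}\bigotimes_i (G_i,K_i)\stackrel{q}{\longrightarrow}\bigoplus_i (G_i,K_i).
\end{equation}
The components of $q$ are the \emph{projections} $\pr_i$. They exhibit each $G_i$ as a retract of the product.
\end{nota}

Trivial factors can be inserted or removed without changing $c$, and so without changing the product.

\begin{thm}\label{thm:marked}
The product $\bigotimes$ has the following properties.
\begin{enumerate}
\item Any family of morphisms $(G_i,K_i)\to(H_i,L_i)$ extends uniquely to a morphism of the products.
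\item For any partition $I=\coprod_\alpha I_\alpha$ of the index set there is an isomorphism of marked groups
\[
\bigotimes_{i\in I}(G_i,K_i)\cong\bigotimes_\alpha\bigotimes_{i\in I_\alpha}(G_i,K_i)
\]
which is the identity on each $G_i$.
\end{enumerate}
\end{thm}

For finite families this will follow from \cite[Section 1]{BG} once we have a suitable factorisation system. Golovin's problem concerns arbitrary families, so we give the argument in that generality.

\begin{rem}
Killing exactly those values of a word which lie in the cartesian subgroup is Ivanov's idea \cite{Ivanov}. The purpose of the marking is to control where such relations are imposed.
\end{rem}

\subsection{The factorisation system}

Let $\M$ be the class of morphisms $f$ with $N_f=1$. Thus $f\in\M$ just when every pair of marked elements with bound image is itself bound. Let $\E$ be the class of morphisms $f:(G,K)\to(H,L)$ with $f(G)=H$, $f(K)=L$ and $\ker f=N_f$.

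\begin{prop}\label{prop:ofs}
The pair $(\E,\M)$ is an orthogonal factorisation system on the category of marked groups, in which $f:(G,K)\to(H,L)$ factors through $(G/N_f,K/N_f)$. The class $\M$ is closed under $\bigoplus$.
\end{prop}

\begin{proof}
Both classes are closed under composition with isomorphisms. Write $f=me$, where $e$ is the quotient by $N_f$. If $a,b\in K$ and $(fa,fb)$ is bound, then $(ea,eb)$ is bound by the definition of $N_f$. This says that $m\in\M$. It also gives $N_f\subseteq N_e\subseteq\ker e=N_f$, so that $e\in\E$.

For orthogonality, consider a commutative square $mu=ve$ with $e\in\E$ and $m\in\M$. Let $a,b$ be marked elements for which $(ea,eb)$ is bound. Then $(mua,mub)=(vea,veb)$ is bound, and hence so is $(ua,ub)$. Therefore $u$ kills $N_e=\ker e$, and $u=de$ for a unique homomorphism $d$. Since $e$ is surjective we have $md=v$. Since $e$ is surjective on marked elements, $d$ is a morphism.

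The last claim holds because being bound is tested coordinatewise.
\end{proof}

In any orthogonal factorisation system both classes are closed under composition, the left class is closed under coproducts, and factorisations are functorial and unique up to unique isomorphism \cite[Section 14]{AHS}.

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
By Proposition~\ref{prop:ofs}, \eqref{eq:pq} is the $(\E,\M)$-factorisation of $c$. As $c$ is natural in the factors, this gives (1).

For (2), abbreviate $(G_i,K_i)$ to $X_i$ and put $Y_\alpha=\bigotimes_{i\in I_\alpha}X_i$. The comparison map of the whole family is the composite
\[
\bigast_{i\in I}X_i\xrightarrow{\ \ast_\alpha p\ }\bigast_\alpha Y_\alpha\xrightarrow{\ p\ }\bigotimes_\alpha Y_\alpha\xrightarrow{\ q\ }\bigoplus_\alpha Y_\alpha\xrightarrow{\ \oplus_\alpha q\ }\bigoplus_{i\in I}X_i .
\]
The first two maps belong to $\E$ and the last two to $\M$. Uniqueness of factorisations gives the isomorphism.
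\end{proof}

\subsection{Two computations}

We will need some information about the inside of these products.

\begin{lem}\label{lem:structure}
Let $(G,K)=\bigotimes_i(G_i,K_i)$.
\begin{enumerate}
\item We have $G/K=\bigast_i (G_i/K_i)$. In particular, if every $K_i$ is trivial then $G$ is the free product.
\item If $S\leq G$ is simple and contains a free group of rank two, then some projection $\pr_i$ is injective on $S$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim holds because $N_c$ lies in the marked subgroup of the coproduct.

If the second fails, then $S\subseteq\ker q$ by simplicity. Since $q\in\M$, every pair of elements of $K\cap\ker q$ is bound. As $S$ contains a pair which is not bound, we have $S\not\subseteq K$. So $S$ embeds in $G/K$, and its image lies in the cartesian subgroup of $\bigast_i(G_i/K_i)$. This makes $S$ free, which is impossible for a simple group.
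\end{proof}

Next we describe the product of a fully marked group with an unmarked one. Fix a group $A$. For a set $I$, let $\Phi(I)$ be the free product of copies of $A$ indexed by $I$. Write $\iota_i:A\to\Phi(I)$ for the inclusions and $\nabla:\Phi(I)\to A$ for the codiagonal. We regard $\nabla$ as a morphism $(\Phi(I),\Phi(I))\to(A,A)$ and put
\[
W(I)=\Phi(I)/N_\nabla .
\]
We keep the names $\iota_i$ and $\nabla$ for the induced maps into and out of $W(I)$.

Any function $t:I\to J$ induces a homomorphism $\Phi(I)\to\Phi(J)$ commuting with $\nabla$. It therefore induces $W(t):W(I)\to W(J)$, with $W(t)\iota_i=\iota_{t(i)}$. Say that $h\in W(I)$ is \emph{supported on} $I_0\subseteq I$ if it lies in the subgroup generated by the $\iota_i(A)$ with $i\in I_0$. Every element is supported on a finite set. Moreover,
\begin{equation}\label{eq:fold}
W(t)(h)=\iota_j(\nabla h)\quad\text{if $h$ is supported on $I_0$ and $t(I_0)=\{j\}$,}
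\end{equation}
as one sees by checking on generators.

\begin{lem}\label{lem:semidirect}
For any group $B$, the underlying group of $(A,A)\otimes(B,1)$ is $W(B)\rtimes B$, where $\iota_b(a)=bab^{-1}$ and $B$ acts by left translation of the indices. The kernel of $\pr_B$ is $W(B)$, and $\pr_A$ restricts to $\nabla$ on it.
\end{lem}

\begin{proof}
We have $A\ast B=\Phi(B)\rtimes B$, and the marked subgroup of the coproduct is $\Phi(B)$. On this subgroup $c$ is the map $h\mapsto(\nabla h,1)$. Hence $N_c=N_\nabla$.
\end{proof}

\section{The free, direct and strictly verbal products}\label{sec:two}

We now turn to operations on unmarked groups, following the terminology of \cite{Golovin,GB}.

\begin{Defi}
A \emph{regular operation} $\circ$ assigns to each family of groups $(G_i)_{i\in I}$ a quotient $\bigcir_i G_i$ of $\bigast_i G_i$ by a normal subgroup contained in the cartesian subgroup. The assignment is required to respect isomorphisms of the factors and bijections of index sets. The operation is \emph{associative} if, for every partition $I=\coprod_\alpha I_\alpha$, the identity maps of the $G_i$ extend to an isomorphism
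\[
\bigcir_{i\in I}G_i\cong\bigcir_\alpha\bigcir_{i\in I_\alpha}G_i .
\]
A family of homomorphisms $G_i\to H_i$ \emph{glues} if it extends to a homomorphism $\bigcir_i G_i\to\bigcir_i H_i$.
\end{Defi}

Regularity is equivalent to Golovin's original condition, that each factor embeds and meets the normal closure of the others trivially. It provides projections onto the factors. The \emph{weakened Mal'cev condition} of Problem 2.9 is that every family of monomorphisms glues.

The following observation is not needed later. It makes precise the difficulty mentioned in the introduction.

\begin{prop}
Let $\circ$ be a regular associative operation which glues monomorphisms. Suppose that for all groups $A,B$ there is a group $D\geq A$ with $D\circ B=D\times B$. Then $\circ$ glues all homomorphisms.
\end{prop}

\begin{proof}
A relation involves only finitely many factors, and by associativity we can change these one at a time. So it is enough to glue a homomorphism $\varphi:A\to B$ with the identity of a group $C$. The graph of $\varphi$ is a monomorphism $A\to D\times B=D\circ B$. The required map is the composite
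\[
A\circ C\longrightarrow (D\circ B)\circ C=D\circ(B\circ C)\longrightarrow B\circ C. \qedhere
\]
\end{proof}

We use Ivanov's solution of Mal'cev's problem in the following form.

\begin{thm}[Ivanov \cite{Ivanov}]\label{thm:ivanov}
There is a regular associative operation $\bullet$ on the class of all groups such that
\begin{enumerate}
\item[(a)] every family of homomorphisms glues,
\item[(b)] every family of monomorphisms glues to a monomorphism, and
\item[(c)] the product $\gen{x}\bullet\gen{y}$ of two infinite cyclic groups is neither abelian nor free on $x,y$.
\end{enumerate}
\end{thm}

\begin{rem}
Ivanov's operation is \emph{strictly verbal}: one factors out those values of certain fixed nontrivial words which lie in the cartesian subgroup. Property (a) is evident from this description. The hard part of the theorem is that the words can be chosen so that (b) holds and the operation is not the direct product. Property (c) then follows. If $x$ and $y$ commuted, (a) would make $\bullet$ the direct product. And the cartesian subgroup of $\gen x\ast\gen y$ is free of infinite rank, so it contains nontrivial values of every nontrivial word.
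\end{rem}

\begin{nota}
We fix such an operation $\bullet$, and from now on take $R$ to be the kernel of $F_2\to\gen{x}\bullet\gen{y}$. By regularity and (c) we have $1\neq R\subseteq[F_2,F_2]$. A pair $(a,b)$ in a group $G$ is now bound just when there is a homomorphism $\gen{x}\bullet\gen{y}\to G$ with $x\mapsto a$ and $y\mapsto b$. In the rest of this section $\gen z$, $\gen t$ and $\gen{t'}$ are infinite cyclic groups.
\end{nota}

Our first task is to compare $\otimes$ with $\bullet$. Only associativity, regularity and (a) are involved.

\begin{lem}\label{lem:reflect}
Let $G=A\bullet\gen z$, with projection $\pi:G\to A$, and let $g,g'\in G$. If $(\pi g,\pi g')$ is bound then so is $(g,g')$.
\end{lem}

\begin{proof}
Let $Z$ be the set of $d\in G$ for which there is a homomorphism $\rho_d:G\bullet\gen t\to G$ that is the identity on $G$ and sends $t$ to $d$. We claim that $Z\supseteq\ker\pi$.

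By regularity there is a homomorphism $\gen z\bullet\gen t\to\gen z$ sending both generators to $z$. Gluing it with the identity of $A$ shows that $z\in Z$. If $d\in Z$ and $\gamma$ is an automorphism of $G$, then $\gamma\,\rho_d\,(\gamma^{-1}\bullet 1)$ shows that $\gamma(d)\in Z$. If $d,d'\in Z$, then
\[
\rho_{d,d'}=\rho_{d'}\,(\rho_d\bullet 1):G\bullet\gen t\bullet\gen{t'}\longrightarrow G
\]
is the identity on $G$ and sends $t,t'$ to $d,d'$. Precomposing with the map $G\bullet\gen t\to G\bullet(\gen t\bullet\gen{t'})$ given by $t\mapsto t\,t'^{-1}$ shows that $d\,d'^{-1}\in Z$. So $Z$ is a normal subgroup containing $z$. Since $\ker\pi$ is the normal closure of $z$, the claim follows.

Now write $g=ad$ and $g'=a'd'$, with $a=\pi g$, $a'=\pi g'$ and $d,d'\in Z$. By hypothesis there is a homomorphism $f:\gen x\bullet\gen y\to G$ sending $x,y$ to $a,a'$. Consider
\begin{multline*}
\gen x\bullet\gen y\longrightarrow(\gen x\bullet\gen t)\bullet(\gen y\bullet\gen{t'})=(\gen x\bullet\gen y)\bullet\gen t\bullet\gen{t'}\\
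\xrightarrow{\ f\bullet1\bullet1\ }G\bullet\gen t\bullet\gen{t'}\xrightarrow{\ \rho_{d,d'}\ }G,
\end{multline*}
where the first map is glued from $x\mapsto xt$ and $y\mapsto yt'$. The composite sends $x,y$ to $g,g'$.
\end{proof}

\begin{cor}\label{cor:compare}
The identity maps of $A$ and $\gen z$ extend to a homomorphism from the underlying group of $(A,A)\otimes(\gen z,1)$ to $A\bullet\gen z$.
\end{cor}

\begin{proof}
A generator of $N_c$ has the form $r(g,g')$, where $r\in R$ and the projections of $g,g'\in A\ast\gen z$ to $A$ form a bound pair. By Lemma~\ref{lem:reflect} it is trivial in $A\bullet\gen z$.
\end{proof}

Our second task is to control centralisers, and this is where (b) enters. The proof uses the classical device of realising a subgroup as the equaliser of two homomorphisms, familiar from the proof that epimorphisms of groups are surjective.

\begin{lem}\label{lem:centraliser}
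Let $g\in A\bullet\gen z$ have projection $z$ in $\gen z$. Then the elements of $A$ which commute with $g$ form a countable subgroup.
\end{lem}

\begin{proof}
Represent $g$ by a word $w$ in $z$ and the elements of a finitely generated subgroup $A_0\leq A$. We show that every $s\in A$ commuting with $g$ lies in $A_0$. Suppose that $s\notin A_0$.

Let $M$ be the permutation module $\mathbb Z[A/A_0]$, and let $e\in M$ be the basis element given by the trivial coset. Put $\widetilde A=M\rtimes A$. The homomorphisms $\theta_0,\theta_1:A\to\widetilde A$ defined by
\[
\theta_0(a)=(0,a),\qquad\theta_1(a)=(e-a\cdot e,\,a)
\]
agree on $A_0$. So $\theta_0\bullet1$ and $\theta_1\bullet 1$ send $g$ to the same element of $\widetilde A\bullet\gen z$, namely the one represented by $w$. This element commutes with both $\theta_0(s)$ and $\theta_1(s)$, and therefore with
\[
u=\theta_1(s)\theta_0(s)^{-1}=(e-s\cdot e,\,1).
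\]

The word $[w,u]$ involves only $z$ and elements of the subgroup $D=M\rtimes A_0$. By (b) it is already trivial in $D\bullet\gen z$. Define $\chi:D\to\gen x$ by $\chi(m,a)=x^{n}$, where $n$ is the coefficient of $e$ in $m$. This is a homomorphism because $A_0$ permutes the basis of $M$ and fixes $e$. It kills $A_0$, and $\chi(u)=x$ since $s\cdot e\neq e$. Hence $\chi\bullet1$ sends $w$ to $z$ and $u$ to $x$. We conclude that $[z,x]=1$ in $\gen x\bullet\gen z$, contrary to (c).
\end{proof}

\section{A marking of all groups}

It remains to give each group a marking which is preserved by monomorphisms and compatible with $\otimes$. We will mark the subgroups of one fixed type that commute with a subgroup of another. For this to be compatible with products, such commuting subgroups must not appear in a product by accident. The next result provides the control that we need.

\begin{prop}\label{prop:commuting}
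Let $S$ and $T$ be subgroups of $(A,A)\otimes(B,1)$ which commute elementwise. If $\pr_B(S)=1$ and $\pr_A(S)$ is uncountable, then $|\pr_B(T)|\leq|S|$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:semidirect} the ambient group is $W(B)\rtimes B$, and $S\subseteq W(B)$. As $S$ is infinite, all of its elements are supported on a single nonempty set $I_0\subseteq B$ with $|I_0|\leq|S|$.

Suppose that $|\pr_B(T)|>|S|$. Since $|I_0I_0^{-1}|\leq|S|$, there is an element $wb\in T$ with $w\in W(B)$ and $b\in B\setminus I_0I_0^{-1}$. The sets $I_0$ and $bI_0$ are then disjoint. Let $t:B\to\gen z$ be the function with value $1$ on $I_0$ and value $z$ elsewhere, and put $w'=W(t)(w)$.

Let $h\in S$ and $s=\pr_A(h)=\nabla h$. Since $wb$ commutes with $h$, we have
\[
h=w\,(bhb^{-1})\,w^{-1}
\]
in $W(B)$. The element $bhb^{-1}$ is supported on $bI_0$, and its image under $\nabla$ is again $s$. Applying $W(t)$ and using \eqref{eq:fold} twice gives
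\[
\iota_1(s)=w'\,\iota_z(s)\,w'^{-1}
\]
in $W(\gen z)$. In the group $W(\gen z)\rtimes\gen z$ underlying $(A,A)\otimes(\gen z,1)$ we have $\iota_1(s)=s$ and $\iota_z(s)=zsz^{-1}$. So the equation says that $w'z$ commutes with $s$.

The element $w'z$ does not depend on $h$. By Corollary~\ref{cor:compare}, its image in $A\bullet\gen z$ commutes with the uncountable subgroup $\pr_A(S)$ of $A$. This image has projection $z$ in $\gen z$, contradicting Lemma~\ref{lem:centraliser}.
\end{proof}

\begin{nota}
Choose fields $k_1,k_2$ of characteristic zero with $\aleph_0<|k_1|<|k_2|$, and put
\[
S=\mathrm{PSL}_2(k_1),\qquad T=\mathrm{PSL}_2(k_2).
\]
These groups are simple, contain free groups of rank two, and have cardinalities $|k_1|$ and $|k_2|$.
\end{nota}

\begin{Defi}
For a group $A$, let $\kappa A$ be the subgroup generated by all subgroups of $A$ which are isomorphic to $T$ and whose centraliser in $A$ contains a subgroup isomorphic to $S$.
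\end{Defi}

A monomorphism $A\to A'$ carries $\kappa A$ into $\kappa A'$. In particular $\kappa A$ is normal, and $(A,\kappa A)$ is a marked group.

\begin{lem}\label{lem:kappa}
We have $1\times T\subseteq\kappa(S\times T)$ and $\kappa T=1$.
\end{lem}

\begin{proof}
The first claim is immediate. A nontrivial element of $T$ has one or two fixed points on the projective line over the algebraic closure of $k_2$. Its centraliser preserves this set of points, and so is soluble. Such a centraliser cannot contain a copy of $S$.
\end{proof}

\begin{prop}\label{prop:strong}
Let $(G_i)_{i\in I}$ be a family of groups and let $(G,K)=\bigotimes_i(G_i,\kappa G_i)$. Then $K=\kappa G$.
\end{prop}

\begin{proof}
Each $G_i$ embeds in $G$, so $\kappa G_i\subseteq\kappa G$. As $K$ is the normal closure of these subgroups, $K\subseteq\kappa G$.

For the converse, let $S'\cong S$ and $T'\cong T$ be subgroups of $G$ which commute elementwise, and suppose that $T'\not\subseteq K$. Then $T'$ embeds in $G/K$, which is $\bigast_i(G_i/\kappa G_i)$ by Lemma~\ref{lem:structure}(1). Since $T'$ is not free, its image is not contained in the cartesian subgroup. So for some $j$ the composite
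\[
T'\xrightarrow{\ \pr_j\ }G_j\longrightarrow G_j/\kappa G_j
\]
is nontrivial, and hence injective.

If $\pr_j(S')$ were nontrivial, it would be a copy of $S$ centralising $\pr_j(T')\cong T$. This would give $\pr_j(T')\subseteq\kappa G_j$, which is false. So $\pr_j(S')=1$. By Lemma~\ref{lem:structure}(2) there is an index $i$ such that $\pr_i$ is injective on $S'$, and necessarily $i\neq j$.

Put $A=G_i$ and $B=G_j/\kappa G_j$. Apply Theorem~\ref{thm:marked}(1) to the morphisms
\[
(G_i,\kappa G_i)\to(A,A),\qquad(G_j,\kappa G_j)\to(B,1),
\]
sending all other factors to the trivial group. We obtain a homomorphism from $G$ to $(A,A)\otimes(B,1)$ which is compatible with the projections. Let $S''$ and $T''$ be the images of $S'$ and $T'$. They commute elementwise, and
\[
\pr_B(S'')=1,\qquad\pr_A(S'')\cong S,\qquad\pr_B(T'')\cong T.
\]
Proposition~\ref{prop:commuting} now gives $|T|\leq|S''|\leq|S|$, contrary to the choice of the two fields.
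\end{proof}

\begin{thm}\label{thm:main}
For a family of groups $(G_i)_{i\in I}$, let $\bigcir_i G_i$ be the underlying group of $\bigotimes_i(G_i,\kappa G_i)$. Then $\circ$ is a regular associative operation on the class of all groups, and every family of monomorphisms glues. The pair of epimorphisms $(\varepsilon,\varepsilon)$, where $\varepsilon:S\times T\to T$ is the projection, does not glue. Hence Problem 2.9 of the Kourovka Notebook has a positive answer.
\end{thm}

\begin{proof}
The construction respects isomorphisms and reindexing, and it is regular by \eqref{eq:pq}. A monomorphism $G_i\to H_i$ is a morphism $(G_i,\kappa G_i)\to(H_i,\kappa H_i)$, so monomorphisms glue by Theorem~\ref{thm:marked}(1).

Given a partition $I=\coprod_\alpha I_\alpha$, put $Y_\alpha=\bigcir_{i\in I_\alpha}G_i$. Proposition~\ref{prop:strong} says that
\[
(Y_\alpha,\kappa Y_\alpha)=\bigotimes_{i\in I_\alpha}(G_i,\kappa G_i).
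\]
So $\bigcir_\alpha Y_\alpha$ is the underlying group of $\bigotimes_\alpha\bigotimes_{i\in I_\alpha}(G_i,\kappa G_i)$, and associativity follows from Theorem~\ref{thm:marked}(2).

Finally, choose $\tau\in T$ of infinite order. Let $\tau_1,\tau_2$ be the copies of $(1,\tau)$ in the two factors of $(S\times T)\circ(S\times T)$. They are marked, by Lemma~\ref{lem:kappa}, and their images under $q$ commute. Since $q\in\M$, the pair $(\tau_1,\tau_2)$ is bound. On the other hand $\kappa T=1$, so $T\circ T=T\ast T$ by Lemma~\ref{lem:structure}(1). There the two copies of $\tau$ form a basis of a free subgroup, and so are not bound. No homomorphism can send a bound pair to a pair which is not bound, so $(\varepsilon,\varepsilon)$ does not glue.
\end{proof}

\begin{rem}
The operation $\circ$ agrees with the free product on all families of groups of cardinality less than $|k_2|$, since such groups have trivial marking. It differs from the free product on a pair of groups of cardinality $|k_2|$. Varying $k_2$ therefore gives a proper class of distinct solutions to Golovin's problem. Uncountability is essential to our proof of Proposition~\ref{prop:commuting}, and we have not determined whether there is a solution in which gluing already fails for epimorphisms between countable groups.
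\end{rem}

\end{document}
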